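\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\begin{document}

\title{Escaping Barren Plateaus in Variational Quantum Algorithms with a Near-Optimal Number of Shots Using Mirror Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Variational quantum algorithms (VQAs) pay for training in measurement shots, and barren plateaus make each shot almost uninformative. Negative learning rates were recently proposed as a way out, but their analysis gives only a heuristic exit time and convergence to a stationary point. We introduce mirror-step training, which reverses an angle instead of the learning rate. Consider a standard hardware-efficient circuit of any depth with $d$ angles, a basis-state input, a Pauli observable, and cost variance $V$. From random initialization, the method comes within $\epsilon$ of the \emph{global} minimum using $\tO(d^2/V+d^2/\epsilon)$ shots and comparable classical work. Every optimizer in this model needs $\Omega(1/V)$ shots, so the dependence on $V$ is optimal up to logarithms. For an arbitrary Hamiltonian, we give a rule that determines the best energy attainable with a given shot budget. At any fixed positive readout error, whatever energy another optimizer attains with $N$ shots, mirror steps attain within $\epsilon$ using $\tO(d^4N/\epsilon^3)$ shots, with no bound claimed on classical work. This yields a necessary and sufficient condition for training with polynomially many shots.
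\end{abstract}

\begin{IEEEkeywords}
Barren plateaus, shot complexity, global convergence, variational quantum algorithms
\end{IEEEkeywords}

\section{Introduction}
Small quantum processors, including the edge devices envisaged for the Quantum Internet of Things, can afford only a limited number of circuit executions. A VQA spends these executions, called shots, on tuning the angles of a parameterized circuit. An optimizer for such a device should therefore be judged by the cost it reaches for a given number of shots.

The main obstacle is the barren plateau, where the variance $V$ of the cost over random angles is exponentially small in the number of qubits~\cite{mcclean}. Rahman and Nguyen~\cite{nlr} proposed negative learning-rate (NLR) training, which steps uphill after a failed descent. Their main theorem states that NLR has a larger diffusion coefficient than backtracking. The associated exit time is a Brownian heuristic, and the convergence guarantee concerns stationary points. The analysis also assumes exact cost comparisons and exponentially small gradient noise, so it does not count shots.

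We ask how many shots it takes to leave the plateau and finish training. We answer up to polynomial factors for a class of circuits that contains the ansatz of~\cite{nlr} at every depth. Our contributions are the following.

\begin{itemize}
\item We introduce the \emph{mirror step}. It compares the cost along two lines related by a symmetry of the circuit, and locates the origin of one angle while all other angles remain random.
\item For a Pauli observable, we prove that mirror-step training reaches the global minimum with $\tO(d^2/V+d^2/\epsilon)$ shots (Theorems~\ref{thm:escape} and~\ref{thm:post}). No randomly initialized optimizer, including NLR, can improve the exponent of $V$ (Theorem~\ref{thm:lower}).
\item For every Hamiltonian and shot budget, we characterize the best attainable energy up to a polynomial factor in the budget (Theorem~\ref{thm:general}). The characterization holds for each individual instance and assumes nothing about local minima.
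\end{itemize}

\section{Related works}
McClean et al.~\cite{mcclean} identified barren plateaus, and Arrasmith et al.~\cite{arrasmith} showed that gradient-free methods also suffer from them. Aghaei Saem et al.~\cite{saem} proved that gradient descent with polynomially many shots is statistically indistinguishable from a random walk on a plateau. Query lower bounds were given by Dolzhkov et al.~\cite{dolzhkov} and Nietner~\cite{nietner}. Weso\l{}owski et al.~\cite{wesolowski} proved an $\Omega(V^{-1/2})$ bound for training with coherent access to the parameters. Our $\Omega(1/V)$ bound is of this familiar kind and serves to certify the upper bounds.

Less is known about how many shots suffice. Special initializations~\cite{grant,zhang} avoid starting on the plateau. Mastropietro et al.~\cite{mastropietro} use parallel runs with gradient-informed restarts. The closest finite-shot guarantee is due to Qin~\cite{qin}. For general circuits, it shows that simultaneous perturbation stochastic approximation (SPSA) reaches relative stationarity with a budget proportional to $(\E\|\nabla C\|^2)^{-5/2}$. In our setting this is $V^{-5/2}$ up to powers of $d$. Stationarity is a weak guarantee here, since poor local minima abound both with and without plateaus~\cite{nemkov,anschuetz}.

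We build on several known tools. Fitting a sinusoid in one angle is the basis of sequential optimizers~\cite{nakanishi,ostaszewski}. Fontana et al.~\cite{fontana} described the symmetries that combine shifts by $\pi$ with sign changes of angles, and used them to hop between minima under noise. Averaging over Clifford points appears in~\cite{heyraud,nemkov}, and searching such points classically in~\cite{cafqa}. Our multiscale search is Levin's work-investment strategy~\cite{goldreich}. The gate-by-gate rule in Theorem~\ref{thm:general} resembles the leap complexity of Abbe et al.~\cite{abbe}.

To our knowledge, the isolation of single-angle reflections as a training tool is new, as are the global guarantees that follow from it. Table~\ref{tab:compare} summarizes the comparison.

\begin{table}[t]
\centering
\caption{Guarantees for a Pauli observable with cost variance $V$}
\label{tab:compare}
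\begin{tabular}{lll}
\toprule
Method & Outcome & Shots\\
\midrule
NLR~\cite{nlr} & stationary point & not bounded\\
SPSA~\cite{qin} & relative stationarity & $\mathrm{poly}(d)\,V^{-5/2}$\\
Mirror steps & global minimum & $\tO(d^2/V+d^2/\epsilon)$\\
Any optimizer & cost at most $-1/2$ & $\Omega(1/V)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Methods}
\subsection{Quantum Model}
A circuit on $n$ qubits has $L$ rotation layers, each with one gate $R_x$, $R_y$ or $R_z$ per qubit. Fixed Clifford gates may be placed between the layers. There are $d=nL$ angles, which range over $\T^d=(\mathbb R/2\pi\mathbb Z)^d$. We move the Clifford gates to the end and absorb them into the observables, which leaves
\begin{equation}
U(x)=R_L(x)\cdots R_1(x),\quad
R_\ell(x)=\!\!\prod_{i\in\text{layer }\ell}\!\! e^{-\ii x_iG_i/2}.
\end{equation}
The generators $G_i$ of one layer are $n$ independent commuting Pauli strings. We call $Z_1,\dots,Z_n$ layer $0$.

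Given Pauli strings $P_j$, inputs $|\psi_j\rangle$, and real weights with $\sum_j|\alpha_j|\le1$, put
\begin{equation}
f_j(x)=\langle\psi_j|U(x)^\dagger P_jU(x)|\psi_j\rangle,\qquad f=\sum_j\alpha_jf_j .
\end{equation}
The optimizer minimizes
\begin{equation}
C(\theta)=f(\theta-a),
\end{equation}
where the offset $a\in\T^d$ is unknown.

The offset is how we formalize random initialization. Gradient descent, Adam, SPSA and NLR start from a uniform point $\theta_0$ and choose their displacements from the observed outcomes and their own random bits. Running such a method on $f$ is the same as running it on $C$ from the origin with $a=-\theta_0$. The offset also describes unknown fixed rotations inside the circuit.

A \emph{single-Pauli cost} has one nonconstant term, of weight $1$. For such a cost and uniform $x$, we write
\[
V=\operatorname{Var}f(x),\qquad g_i=\E(\partial_if(x))^2 .
\]
Each $f_j$ is a trigonometric polynomial of degree at most one in each angle. Hence $g_i\le V\le\sum_i g_i$ by Parseval's identity. By the parameter-shift rule, all first and second partial derivatives of $f_j$ are bounded by $1$. Throughout, $e_i$ is the $i$th unit vector, $0<\epsilon\le1$, and $\tO$ hides polylogarithmic factors in the parameters.

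\subsection{Mirror-Step Training}
Fix a term $j$ and a gate $i$. With $\theta_i=t$ and the other angles held fixed,
\begin{equation}
f_j(\theta-a)=\text{const}+\operatorname{Re}\big(\zeta_i(\theta)e^{-\ii t}\big),\qquad|\zeta_i(\theta)|\le1 .
\label{eq:harmonic}
\end{equation}
A \emph{sweep} at $\theta$ draws $t$ uniformly, takes one shot with unbiased result $Y$, and records $2Ye^{\ii t}$. Its mean is $\zeta_i(\theta)$.

Lemma~\ref{lem:mirror} supplies a shift $h^i\in\{0,\pi\}^d$ and a sign $s_i$, both computed from the wiring. Up to a known sign, shifting by $h^i$ has the same effect as reflecting $\theta_i$ about the unknown value $a_i$. Two subroutines exploit this.

\textbf{Mirror$(\theta,i,M)$.} Average $M$ sweeps at $\theta$ to get $\hat\zeta$, and $M$ sweeps at $\theta+h^i$ to get $\hat\zeta'$. Return
\begin{equation}
\hat a_i=\tfrac12\arg\big(s_i\hat\zeta\hat\zeta'\big).
\end{equation}

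\textbf{Search$(\mathcal D,i,w,\delta)$.} Let $k_0=\lceil\log_4(2/w)\rceil$. For $k=1,\dots,k_0$ in turn, draw
\[
n_k=\lceil 8k_04^{-k}\ln(2/\delta)/w\rceil
\]
points from the distribution $\mathcal D$. Estimate $\zeta_i$ at each to accuracy $2^{-k}/4$, using $O(4^k\log(2/(w\delta)))$ sweeps. Return the first point whose estimate has modulus at least $\frac34 2^{-k}$. If there is none, return any point.

The search is needed because the variance may be carried by rare points. At a typical point, the amplitude $|\zeta_i|$ can be exponentially smaller than its root mean square.

\subsection{Algorithm}
\begin{algorithm}[t]
\caption{Mirror-Step Training for a Single-Pauli Cost}
\label{alg}
\small
\begin{algorithmic}[1]
\REQUIRE $0<v\le V$, accuracy $\epsilon$, a small absolute constant $c_0$
\STATE $c\gets c_0/\ln(2d)$, \ $w\gets cv/d$
\FOR{$i=1,\dots,d$}
\STATE $\theta\gets\text{Search}(\text{uniform},i,w,c/d)$ \label{l:search}
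\STATE $\hat a_i\gets\text{Mirror}(\theta,i,\lceil1/w\rceil)$ \label{l:mirror}
\ENDFOR
\STATE Draw $\lceil8/v\rceil$ independent uniform points of $\hat a+\Lambda$ \label{l:draw}
\STATE Estimate $C$ at each with $O(\log(2/v))$ shots
\STATE $\theta\gets$ the first with estimate $\le-1/2$ (fail if none) \label{l:accept}
\FOR{$i=1,\dots,d$}
\STATE $\hat a_i'\gets\text{Mirror}(\theta,i,\lceil d/(c_0\epsilon)\rceil)$ \label{l:again}
\STATE $\hat\theta_i\gets$ the point of $\hat a_i'+\frac\pi2\mathbb Z$ nearest to $\theta_i$ \label{l:round}
\ENDFOR
\RETURN $\hat\theta$
\end{algorithmic}
\end{algorithm}

Let $\Lambda=\{0,\frac\pi2,\pi,\frac{3\pi}2\}^d$ be the Clifford grid. Algorithm~\ref{alg} first locates the shifted grid $a+\Lambda$ from inside the plateau (Lines~\ref{l:search}--\ref{l:mirror}). A fraction $V/2$ of this grid consists of global minimizers, so sampling it leads out of the plateau (Lines~\ref{l:draw}--\ref{l:accept}). The signal at the accepted point is strong, and a second round of mirror steps removes the remaining error cheaply (Lines~\ref{l:again}--\ref{l:round}).

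After polynomial-time preprocessing, the algorithm uses $O(d)$ arithmetic operations per shot. By Lemma~\ref{lem:grid}(d), a value $v=\Theta(V)$ can be found with high probability from $O(1/V)$ classical stabilizer simulations, without any shots.

\section{Theoretical Analysis}
We first state the model and four lemmas. We then bound the cost of escape from both sides, prove global convergence, and turn to general Hamiltonians. All proofs are given in full in Appendix~\ref{app}.

\subsection{Assumptions}
\begin{assumption}[Circuit]\label{as:circuit}
The circuit has the form above, with independently adjustable angles. Each $|\psi_j\rangle$ is a computational basis state.
\end{assumption}

\begin{assumption}[Complementary Layers]\label{as:comp}
For $\ell=1,\dots,L$, the binary matrix recording which generators of layer $\ell-1$ anticommute with which generators of layer $\ell$ is invertible over $\mathbb F_2$.
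\end{assumption}

\begin{assumption}[Finite Shots]\label{as:shots}
A shot selects $j$ and $\theta$ adaptively and returns a fresh outcome $\pm1$ with mean $\lambda f_j(\theta-a)$. The readout contrast $\lambda\in[1/2,1]$ is known. We let $Y$ be the outcome divided by $\lambda$, so $|Y|\le2$.
\end{assumption}

\begin{assumption}[No Preferred Origin]\label{as:origin}
The optimizer may know the wiring, inputs and Hamiltonian, but it learns about $a$ only through shots. Upper bounds hold for every $a$. Lower bounds are averaged over uniform $a$.
\end{assumption}

Assumption~\ref{as:comp} holds at every depth for repeated blocks $(R_x,R_y,R_z)$ or $(R_y,R_z)$ separated by any networks of CNOT, CZ and SWAP gates. Inside a block, and between layers $0$ and $1$, the matrix is the identity. Between blocks, the network acts invertibly on the group of $Z$-strings, and the matrix is that of this action. In particular, the assumption holds for the ansatz of~\cite{nlr}.

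\subsection{Technical Lemmas}
The four lemmas concern one term $f_j$, written $f$ for brevity.

\begin{lemma}[Mirror Identity]\label{lem:mirror}
For each gate $i$, one can compute $h^i\in\{0,\pi\}^d$ and $s_i\in\{\pm1\}$ in polynomial time, independently of $a$, such that for all $\theta$,
\begin{equation}
\zeta_i(\theta+h^i)=s_i\,e^{2\ii a_i}\,\overline{\zeta_i(\theta)} .
\label{eq:mirror}
\end{equation}
\end{lemma}

\textit{Proof Sketch.} Shifts by $\pi$ in the preceding layer create a Pauli string that anticommutes with $G_i$ alone in its layer. The string reverses that angle as it passes through, and further shifts absorb it.

None of the other $d-1$ unknown offsets appears in the phase factor of~\eqref{eq:mirror}.

\begin{lemma}[Accuracy of a Mirror Step]\label{lem:step}
Mirror$(\theta,i,M)$ returns $\hat a_i=a_i+b_i$ modulo $\pi$, where $b_i\in[-\frac\pi2,\frac\pi2]$ is symmetrically distributed about zero. If $\rho=|\zeta_i(\theta)|>0$, then
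\[
\E b_i^2\le\frac{16\pi^2}{M\rho^2},\qquad
\Pr(|b_i|>\beta)\le8e^{-M\rho^2\beta^2/(64\pi^2)} .
\]
\end{lemma}

\textit{Proof Sketch.} By~\eqref{eq:mirror}, $b_i$ is the average of two independent phase errors, each of which is symmetric.

\begin{lemma}[Finding a Signal]\label{lem:search}
For $0<w\le1$, Search$(\mathcal D,i,w,\delta)$ uses $\tO(1/w)$ shots. If $\mu=\E_{\mathcal D}|\zeta_i|^2\ge w$, then with probability at least $1-\delta$ it returns a point with $|\zeta_i|^2\ge\mu/32$.
\end{lemma}

\textit{Proof Sketch.} Some dyadic scale carries a sizable share of $\mu$. Large amplitudes may be rare, but they are cheap to recognize.

For $x\in\Lambda$ every rotation is a Clifford gate, so the observable remains a signed Pauli string when propagated backward. Call gate $i$ \emph{active} if $G_i$ anticommutes with the string that arrives at it. Let $A(x)$ be the set of active gates. Part (a) and the grid averaging in part (d) of the next lemma are known~\cite{nemkov}.

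\begin{lemma}[Clifford Grid]\label{lem:grid}
Let $x\in\Lambda$.

(a) We have $f(x)\in\{0,\pm1\}$. This value is unchanged by arbitrary changes of the angles outside $A(x)$.

(b) For $u\in\{0,1\}^d$, we have $A(x+\pi u)=A(x)$ and $f(x+\pi u)=(-1)^{u\cdot\one_{A(x)}}f(x)$.

(c) If $b$ has independent coordinates, and those in $A(x)$ are symmetric, then
\[
\E f(x+b)=f(x)\prod_{i\in A(x)}\E\cos b_i .
\]

(d) A nonconstant $f$ has mean zero. For uniform $x\in\Lambda$,
\[
\Pr(f(x)=-1)=V/2,\quad \E\big[f(x)^2\one_{i\in A(x)}\big]=g_i,
\]
and $\E f(x+b)^2=V$ for every fixed $b$.
\end{lemma}

\textit{Proof Sketch.} Follow the Pauli string through the circuit. For (d), the grid integrates polynomials of degree two in each angle exactly.

In particular, every single-Pauli cost has minimum $-1$.

\subsection{Escape from Barren Plateaus}
We state the lower bound for a general subgroup, since this form is needed later. For $\lambda<1$, put $\kappa=1/(1-\lambda^2)$.

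\begin{theorem}[Limit on Every Optimizer]\label{thm:lower}
Let $\lambda<1$ and let $K$ be a closed subgroup of $\T^d$. Write $\bar f(x)=\E_{b\in K}f(x+b)$, and suppose $\operatorname{Var}_{b\in K}f_j(x+b)\le W$ for all $j$ and $x$. The output of any optimizer using $N\ge1$ shots satisfies
\[
\E C(\hat\theta)\ge\min_x\bar f(x)-5\sqrt{\kappa NW}.
\]
For a single-Pauli cost, $\E C(\hat\theta)\ge-5\sqrt{NV}$, even if $\lambda=1$.
\end{theorem}

\textit{Proof Sketch.} Compare the outcomes with those of a device whose cost is averaged over $K$. Each shot adds at most $\kappa W$ to the expected $\chi^2$ divergence.

Thus reaching $C\le-1/2$ with probability $0.9$ requires $N\ge1/(205V)$, whatever the diffusion coefficient of the optimizer.

For the upper bound, call $\theta$ \emph{settled} if $C(\theta)\le-3/4$ and we can write $\theta=a+x+b$ with $x\in\Lambda$, $f(x)=-1$, and
\[
|b_i|\le\tfrac12,\quad C(\theta+\pi e_i)\ge\tfrac34\qquad\text{for all }i\in A(x).
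\]
At such a point, $|\zeta_i(\theta)|\ge3/4$ for every active gate.

\begin{theorem}[Escape at the Optimal Rate]\label{thm:escape}
For every single-Pauli cost, Algorithm~\ref{alg} uses $\tO(d^2/v)$ shots up to Line~\ref{l:accept}. With probability at least $0.92$, the accepted point is settled.
\end{theorem}

\textit{Proof Sketch.} Gates with small $g_i$ are hard to calibrate, but they are rarely active at a minimizer. The two effects cancel, so $\sum_ig_i\E b_i^2$ is a small fraction of $V$. By Lemma~\ref{lem:grid}, the low points of the estimated grid then nearly coincide with those of the true grid.

\begin{remark}[Exit Time for Arbitrary Circuits]
Lemma~\ref{lem:search} uses only~\eqref{eq:harmonic}, so it holds for arbitrary inputs and fixed gates. Since $\E|\zeta_i|^2=2g_i$, it finds an amplitude of at least $\sqrt{g_i}/4$ in $\tO(1/g_i)$ shots. Redrawing $\theta_i$ uniformly then gives $|\partial_iC|\ge\sqrt{g_i}/8$ with probability $2/3$. This is a rigorous exit time from a small-gradient region of the kind studied in~\cite{nlr}. Mirror steps are what carry the optimizer on to a signal of constant size.
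\end{remark}

\subsection{Post-Escape Behavior}
After the escape, the remaining work does not depend on $V$.

\begin{theorem}[Global Convergence]\label{thm:post}
From a settled point, Lines~\ref{l:again}--\ref{l:round} use $O(d^2/\epsilon)$ shots and give $C(\hat\theta)\le-1+\epsilon$ with probability at least $0.98$. Hence, with $v=\Theta(V)$, Algorithm~\ref{alg} comes within $\epsilon$ of the global minimum with probability at least $0.9$ using
\[
\tO(d^2/V)+O(d^2/\epsilon)\ \text{ shots}.
\]
\end{theorem}

\textit{Proof Sketch.} Each active angle is recalibrated to mean squared error $O(\epsilon/d)$. By Lemma~\ref{lem:grid}(c), these errors add and the inactive angles do not matter.

For circuits deep enough that $V=\Theta(2^{-n})$, the shot complexity at fixed accuracy lies between $\Omega(2^n)$ and $\tO(d^22^n)$.

\subsection{General Hamiltonians}
For a sum of terms, minimizing one term can lead to a poor local minimum~\cite{nemkov}. On the other hand, calibrated gates can amplify the signal of other gates. The following rule accounts for both effects.

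For a set $S$ of gates, let $f_j^S$ and $f^S$ be the averages of $f_j$ and $f$ over the angles outside $S$. Define the closed subgroup
\[
K_S=\{b: b_S\in\{0,\pi\}^S,\ f_j^S(\cdot+b)=f_j^S\text{ for all }j\}.
\]
It leaves the angles outside $S$ free, and describes the uncertainty that remains after calibrating $S$. For $i\notin S$, let
\begin{equation}
\gamma_i(S)=\max_{j,x}\ \E_{b\in K_S}\big(\partial_if_j(x+b)\big)^2 .
\label{eq:gamma}
\end{equation}
Given $0<\tau\le1$, start from $S=\emptyset$. Repeatedly add the smallest $i\notin S$ with $\gamma_i(S)\ge\tau$, until there is none. Call the final set $S_\tau$, and put
\begin{equation}
E(\tau)=\min_x f^{S_\tau}(x).
\end{equation}

\begin{theorem}[Energy Attainable with a Shot Budget]\label{thm:general}
For every Hamiltonian and every $\tau\in(0,1]$, the following hold.

(i) A mirror-step optimizer attains $\E C(\hat\theta)\le E(\tau)+\epsilon$ with $\tO(d^3/(\epsilon\tau))$ shots.

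(ii) If $\lambda<1$, every optimizer using $N\ge1$ shots has
\[
\E C(\hat\theta)\ge E(\tau)-5\sqrt{\kappa Nd\tau}.
\]
\end{theorem}

\textit{Proof Sketch.} For (i), calibrate the gates in the order in which they enter $S_\tau$. Parity measurements resolve the ambiguities modulo $\pi$, and Bernstein's inequality shows that small errors preserve even an exponentially weak signal. For (ii), apply Theorem~\ref{thm:lower} to $K_{S_\tau}$.

Taking $\tau=\epsilon^2/(100\kappa dN)$, with accuracy $\epsilon/2$ in (i), gives the following.

\begin{corollary}[Optimality on Every Instance]
Fix $\lambda<1$. If some optimizer attains expected cost $E^*$ with $N$ shots, then mirror steps attain $E^*+\epsilon$ with $\tO(d^4N/\epsilon^3)$ shots.

A family with $d=\mathrm{poly}(n)$ can be trained to every inverse-polynomial accuracy with polynomially many shots if and only if, for every inverse-polynomial $\epsilon$, some inverse-polynomial $\tau$ satisfies $E(\tau)\le\min f+\epsilon$.
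\end{corollary}

\begin{remark}
Let $g_{\min}$ be the smallest nonzero $\gamma_i(\emptyset)$. A maximum is at least an average, so $\gamma_i(S)\ge\gamma_i(\emptyset)$ and $E(g_{\min})=\min f$. Thus $\tO(d^3/(\epsilon g_{\min}))$ shots always suffice for the global minimum.

Far fewer may suffice. Take one layer of $R_x$ gates on $|0^n\rangle$. For $H=\frac1n\sum_kZ_1\cdots Z_k$, we have $\gamma_{k+1}(\{1,\dots,k\})=1/2$, so $E(1/2)=-1$ and training takes polynomially many shots. For $H=\frac12(Z_1+Z_1\cdots Z_n)$, we have $E(\tau)=-1/2$ whenever $2^{1-n}<\tau\le1/2$, so approaching $-1$ takes exponentially many when $\lambda<1$. Both examples have $g_{\min}=2^{-n}$.
\end{remark}

\section{Limitations}
Our results concern optimizers with no preferred origin. A warm start supplies information about $a$ and can evade the lower bounds. If $a$ is known exactly, a single-Pauli cost can be minimized by sampling Clifford points classically, so we claim no quantum advantage. The global guarantees do not cover amplitude-encoded inputs or nonlinear losses, which appear in the learning setup of~\cite{nlr}. They also exclude shared angles and gate noise. The lower bounds assume one Pauli outcome per shot.

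Algorithm~\ref{alg} does little classical work per shot, but Theorem~\ref{thm:general}(i) bounds only shots, and its classical subproblems may take exponential time. The powers of $d$ may not be optimal. We have not tuned the constants and report no experiments.

\section{Conclusion}
For standard hardware-efficient circuits with a Pauli observable, the variance that defines a barren plateau also determines the cost of training to the global minimum. That cost is $1/V$ shots up to polynomial factors, and mirror steps attain it. For general Hamiltonians, the curve $E(\tau)$ takes the place of the variance and determines which energies a shot budget can reach. Closing the gap in $d$ and handling general input states remain open.

\appendices
\section{Proofs}\label{app}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:mirror}}]
Let gate $i$ lie in layer $\ell$, and first suppose $1<\ell<L$. By Assumption~\ref{as:comp}, some product $Q^-$ of generators of layer $\ell-1$ anticommutes with $G_i$ and commutes with the rest of layer $\ell$. Some product $Q^+$ from layer $\ell+1$ does the same. Then $Q^+Q^-$ commutes with all of layer $\ell$. That layer generates a maximal commuting Pauli group, so $Q^+Q^-$ is proportional to a product $Q^0$ of its generators. All three products are found by Gaussian elimination.

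Let $h=h^i$ equal $\pi$ on the gates that occur in these products, and $0$ elsewhere. Adding $\pi$ to $x_k$ multiplies gate $k$ by $-\ii G_k$. Write $x^{(i)}$ for $x$ with coordinate $i$ negated, so that $R_\ell(x)Q^-=Q^-R_\ell(x^{(i)})$. Then
\begin{align*}
U(x+h)&\propto U_{>\ell}(x)\,Q^+Q^0R_\ell(x)Q^-\,U_{<\ell}(x)\\
&\propto U(x^{(i)}),
\end{align*}
because $Q^+Q^0Q^-$ is a scalar.

If $\ell=1$, then $Q^-$ is a $Z$-string. It acts on the input as a sign, so it can be inserted without shifting any angle. If $\ell=L$, omit $Q^0$ and $Q^+$. Then $Q^-$ reaches the observable and multiplies it by a known sign. In all cases, $f(x+h)=sf(x^{(i)})$ for a known $s=\pm1$.

Write $f(x)=\text{const}+\operatorname{Re}(z(x)e^{-\ii x_i})$, where $z$ does not depend on $x_i$. Comparing harmonics gives $z(x+h)=s_i\overline{z(x)}$ with $s_i=se^{\ii h_i}\in\{\pm1\}$. Since $\zeta_i(\theta)=e^{\ii a_i}z(\theta-a)$, equation~\eqref{eq:mirror} follows.
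\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:step}}]
Put $\zeta=\zeta_i(\theta)$ and $\zeta'=\zeta_i(\theta+h^i)$. By~\eqref{eq:mirror}, $|\zeta'|=\rho$ and $s_i\zeta\zeta'=\rho^2e^{2\ii a_i}$. The sweep angles have a density, so the estimates are almost surely nonzero and their phases have no atoms. If $\rho=0$, their laws are rotation invariant and $b_i$ is uniform.

Let $\rho>0$, and let $\phi,\phi'\in(-\pi,\pi)$ be the arguments of $\hat\zeta/\zeta$ and $\hat\zeta'/\zeta'$. Then $b_i=(\phi+\phi')/2$. The reflection $t\mapsto2\arg\zeta-t$ preserves the law of $(t,Y)$ and conjugates $\hat\zeta/\zeta$. So $\phi$ is symmetric, and likewise $\phi'$. They are independent, so $b_i$ is symmetric.

Next, $|\phi|\le\pi|\hat\zeta-\zeta|/\rho$. This is trivial if $|\hat\zeta-\zeta|\ge\rho$, and otherwise follows from $|\phi|\le\arcsin(|\hat\zeta-\zeta|/\rho)$. Sweeps have modulus at most $4$, so $\E|\hat\zeta-\zeta|^2\le16/M$. Hoeffding's inequality for the real and imaginary parts gives
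\begin{equation}
\Pr(|\hat\zeta-\zeta|>r)\le4e^{-Mr^2/64}.
\label{eq:hoeffding}
\end{equation}
The same estimates hold for $\phi'$, and both bounds follow.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:search}}]
Since $4^{k_0}<8/w$, we have $\sum_kn_k4^k=O(k_0^2\ln(2/\delta)/w)$, which gives the shot count. By~\eqref{eq:hoeffding} and a union bound, all estimates have the stated accuracy with probability at least $1-\delta/2$.

Let $k_1=\lceil\log_4(2/\mu)\rceil\le k_0$, so that $\mu/8<4^{-k_1}\le\mu/2$. Pointwise,
\[
|\zeta_i|^2\le4^{-k_1}+\sum_{k=1}^{k_1}4^{1-k}\,\one\{|\zeta_i|>2^{-k}\}.
\]
Taking expectations, some $k\le k_1$ has
\[
\Pr(|\zeta_i|>2^{-k})\ge\frac{4^k\mu}{8k_1}\ge\frac{4^kw}{8k_0}.
\]
With probability at least $1-\delta/2$, one of the $n_k$ draws is such a point. The search then stops at some scale $k'\le k$, and the returned point has $|\zeta_i|^2\ge4^{-k'}/4\ge\mu/32$.
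\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:grid}}]
In backward propagation, gate $i$ at angle $t$ fixes a Pauli string $Q$ that commutes with $G_i$. It sends an anticommuting $Q$ to
\[
\Phi_t(Q)=\cos t\,Q+\sin t\,\ii G_iQ .
\]
On the grid this is a signed Pauli string, whose expectation in a basis state is $0$ or $\pm1$. This proves (a). Part (b) follows from $\Phi_{t+\pi}=-\Phi_t$. For symmetric $b_i$, we have $\E\Phi_{t+b_i}=(\E\cos b_i)\Phi_t$. Averaging one gate at a time proves (c).

For (d), note that some generator anticommutes with the observable, since $f$ is nonconstant. The last such gate is active at every grid point. By (b), the grid values of $f$ are therefore symmetric about zero.

The average of $e^{\ii kt}$ over the four grid angles vanishes for $k=\pm1,\pm2$. So grid and torus averages agree for polynomials of degree at most two in each angle. Applied to $f$, $f^2$ and $f(\cdot+b)^2$, this gives all the claims except the one about $g_i$. For that one, consider $\frac12(f(x)-f(x+\pi e_i))$. Its mean square on the torus is $g_i$, and on the grid it equals $f(x)\one_{i\in A(x)}$.
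\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Write $a=a_0+k$, with $a_0$ uniform on $\T^d$ and $k$ independent and uniform on $K$. Condition on $a_0$ and on the optimizer's random bits. Let $\bar f_j$ be the $K$-average of $f_j$. Let $\mathbb P_0$ be the law of the transcript when each outcome has mean $\lambda\bar f_j(\theta-a_0)$. This law does not depend on $k$.

Fix $k$. For the $t$th query $(j_t,\theta_t)$, put
\[
\chi_t=\kappa\,(f_{j_t}-\bar f_{j_t})^2(\theta_t-a),\qquad\Sigma_t=\sum_{s\le t}\chi_s .
\]
Both are determined before shot $t$. The $\chi^2$ divergence of a sign with mean $p$ from a sign with mean $q$ is $(p-q)^2/(1-q^2)$. So $\chi_t$ bounds the divergence of the true outcome from the reference outcome.

Let $\widetilde{\mathbb P}$ use the true outcome law while $\Sigma_t\le1$, and the reference law afterward. Its likelihood ratio $\mathcal L_t$ with respect to $\mathbb P_0$ satisfies
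\[
\E_0[\mathcal L_t^2\mid\text{past}]\le\mathcal L_{t-1}^2\big(1+\chi_t\one_{\Sigma_t\le1}\big).
\]
Thus $\mathcal L_t^2\exp(-\sum_{s\le t}\chi_s\one_{\Sigma_s\le1})$ is a supermartingale. The sum in the exponent is at most $1$, so $\E_0\mathcal L_N^2\le e$.

The true law agrees with $\widetilde{\mathbb P}$ on transcripts with $\Sigma_N\le1$. Let $D=|f-\bar f|(\hat\theta-a)\le2$. By the Cauchy--Schwarz and Markov inequalities,
\begin{align*}
\E D&\le\widetilde\E D+2\widetilde{\mathbb P}(\Sigma_N>1)\\
&\le\sqrt{e\,\E_0D^2}+2\sqrt{e\,\E_0\Sigma_N}.
\end{align*}
Now average over $k$, which is independent of the transcript under $\mathbb P_0$. The average of $\E_0\Sigma_N$ is at most $\kappa NW$. The average of $\E_0D^2$ is at most $W$, since $\sum_j|\alpha_j|\le1$. Jensen's inequality gives $\E D\le3\sqrt{e\kappa NW}\le5\sqrt{\kappa NW}$. Finally, $C(\hat\theta)\ge\min\bar f-D$.

For a single-Pauli cost, take $K=\T^d$. Then $\bar f=0$ and $W=V$. The reference outcome has mean zero, so the proof applies with $\kappa$ replaced by $1$.
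\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:escape}}]
Each gate costs $\tO(1/w)=\tO(d/v)$ shots, and the grid tests cost $\tO(1/v)$. This gives the shot count.

\emph{Step 1: calibration error.} Write $\hat a=a+\pi u+b$ with $u\in\{0,1\}^d$ and $b_i$ as in Lemma~\ref{lem:step}. The $b_i$ are symmetric, and they are independent because each gate uses fresh randomness.

Under the uniform distribution, $\E|\zeta_i|^2=2g_i$. If $2g_i\ge w$, the search finds $\rho^2\ge g_i/16$ except with probability $c/d$. Lemma~\ref{lem:step} and $g_i\le V$ then give
\[
g_i\E b_i^2\le256\pi^2w+\frac{\pi^2cV}{4d}.
\]
If $2g_i<w$, then $g_i\E b_i^2\le\pi^2w/8$. Summing over the gates,
\begin{equation}
\Delta:=\sum_ig_i\E b_i^2\le257\pi^2cV .
\label{eq:Delta}
\end{equation}

\emph{Step 2: few false candidates.} A point drawn in Line~\ref{l:draw} has the form $a+x+b$, with $x$ uniform on $\Lambda$ and independent of $b$. Since $\E\cos b_i\in[0,1]$,
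\begin{equation}
1-\prod_{i\in A}\E\cos b_i\le\tfrac12\sum_{i\in A}\E b_i^2
\label{eq:cos}
\end{equation}
for every set $A$. By Lemma~\ref{lem:grid}(c,d),
\begin{align*}
&\E\big(f(x+b)-f(x)\big)^2\\
&\qquad=2\,\E_x\Big[f(x)^2\Big(1-\prod_{i\in A(x)}\E\cos b_i\Big)\Big]\le\Delta .
\end{align*}
Hence
\begin{equation}
\Pr\big(f(x)\ne-1,\ f(x+b)\le-\tfrac14\big)\le16\Delta .
\label{eq:false}
\end{equation}

\emph{Step 3: most minimizers give settled points.} Define $\sigma$ by $e^{-1/(128\sigma)}=10^{-4}/(d+1)$. Then $\sigma<1/4$ and $1/\sigma=O(\ln(2d))$. Markov's inequality and Lemma~\ref{lem:grid}(d) give
\begin{equation}
\Pr\Big(f(x)=-1,\ \sum_{i\in A(x)}b_i^2>\sigma\Big)\le\Delta/\sigma .
\label{eq:large}
\end{equation}

Fix $x$ with $f(x)=-1$ and put $A=A(x)$. Condition on $b_i$ for $i\notin A$ and on $|b_i|$ for $i\in A$, and suppose $\sum_Ab_i^2\le\sigma$. The signs of the $b_i$ with $i\in A$ remain independent and uniform. Let $x'$ be $x$ or one of the points $x+\pi e_i$ with $i\in A$. By Lemma~\ref{lem:grid}(b,c), $f(x'+b)$ has conditional mean $f(x')\prod_A\cos b_i$, and this product of cosines is at least $7/8$.

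McDiarmid's inequality~\cite{mcdiarmid} states that a function of independent variables, which changes by at most $r_i$ when variable $i$ changes, deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum r_i^2)$. Here $r_i=2|b_i|$. So a deviation of $1/8$ has probability at most $2e^{-1/(128\sigma)}$. There are at most $d+1$ choices of $x'$, and $f(x+\pi e_i)=1$ for $i\in A$. Therefore $a+x+b$ is settled except with conditional probability $2\cdot10^{-4}$.

\emph{Step 4: the accepted point.} Call $x$ \emph{good} if $f(x)=-1$ and $a+x+b$ is settled. Call it \emph{bad} if it is not good and either $f(x)=-1$ or $f(x+b)\le-1/4$. By~\eqref{eq:Delta}, \eqref{eq:false}, \eqref{eq:large} and Step 3,
\[
\Pr(\text{bad})\le16\Delta+\Delta/\sigma+10^{-4}V\le V/5000
\]
for a small enough absolute constant $c_0$. So with probability at least $0.98$ over $b$, the bad fraction of $\Lambda$ is at most $V/100$. Fix such a $b$.

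Good and bad points together form a fraction at least $V/2$. One of them is drawn except with probability $e^{-4}<0.02$, and the first one drawn is bad with probability at most $0.02$. All cost estimates have error below $1/4$ except with probability $0.02$. When they do, good points pass the test, and points that are neither good nor bad fail it. The four failure probabilities sum to at most $0.08$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:post}}]
Fix a settled $\theta=a+x+b$. Put $A=A(x)$ and $M=\lceil d/(c_0\epsilon)\rceil$. The new errors $b_i'$ are independent and symmetric. Since $|\zeta_i(\theta)|\ge3/4$ on $A$, Lemma~\ref{lem:step} gives
\[
\sum_{i\in A}\E(b_i')^2\le300d/M\le300c_0\epsilon .
\]
So $|b_i'|\le1/4$ on all of $A$, except with probability $4800c_0$. On that event $|b_i-b_i'|\le3/4<\pi/4$, and rounding yields $\hat\theta_i=a_i+x_i+b_i'$ for all $i\in A$.

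Define $b_i''=b_i'$ on $A$, and $b_i''=\hat\theta_i-a_i-x_i$ elsewhere. These variables are independent, and $C(\hat\theta)=f(x+b'')$ on the event above. Lemma~\ref{lem:grid}(c) and~\eqref{eq:cos} give
\[
\E[1+f(x+b'')]\le150c_0\epsilon .
\]
The quantity $1+f$ is nonnegative, so it exceeds $\epsilon$ with probability at most $150c_0$. The total failure probability is at most $4950c_0$, which is below $0.02$ for small $c_0$. This phase uses $2dM$ shots. Combining it with Theorem~\ref{thm:escape} proves the last claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
\emph{Part (i).} Let $\beta=\sqrt\epsilon/(4d)$. The optimizer computes the sequence of sets leading to $S_\tau$, which does not depend on $a$. At a set $S$ of this sequence, it holds estimates
\[
\hat a_i=a_i+\pi u_i+\xi_i,\quad u_i\in\{0,1\},\quad|\xi_i|\le\beta\qquad(i\in S).
\]
Outside $S$ we put $\hat a_i=\xi_i=u_i=0$. Then $\|\xi\|_1\le\sqrt\epsilon/4\le1/4$.

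\emph{Step 1: alignment.} Call $(j,y)$ a witness if $y\in\Lambda$, $f_j(y)\ne0$, and its active set $A_j(y)$ is contained in $S$. Apply Lemma~\ref{lem:grid}(c) with $b$ zero on $S$ and uniform elsewhere. It shows that on the grid, $f_j^S(y)=f_j(y)$ for witnesses and $f_j^S(y)=0$ otherwise. Grid values determine $f_j^S$. So by Lemma~\ref{lem:grid}(b), for $u'\in\{0,1\}^S$,
\begin{equation}
\pi u'\in K_S\iff u'\cdot\one_{A_j(y)}\text{ is even for all witnesses}.
\label{eq:parity}
\end{equation}

Choose at most $d$ witnesses whose vectors $\one_{A_j(y)}$ span those of all witnesses over $\mathbb F_2$. Measure term $j$ at $\hat a+y$ for each of them. By Lemma~\ref{lem:grid}(a,b), the mean of $Y$ is within $\|\xi\|_1\le1/4$ of
\[
(-1)^{u\cdot\one_{A_j(y)}}f_j(y).
\]
Logarithmically many shots therefore reveal each parity. Solve for any $\hat u\in\{0,1\}^S$ with these parities, and replace $\hat a$ by $\hat a-\pi\hat u$. By~\eqref{eq:parity}, we now have
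\begin{equation}
\hat a-a-\xi\in K_S .
\label{eq:aligned}
\end{equation}

\emph{Step 2: adding a gate.} Let $i$ be the next gate, and let $(j,x^*)$ attain the maximum in~\eqref{eq:gamma}. The function
\[
\Gamma(x)=\E_{b\in K_S}(\partial_if_j(x+b))^2
\]
has degree at most two in each angle, and $\|\Gamma\|_\infty=\Gamma(x^*)\ge\tau$. Bernstein's inequality states that a trigonometric polynomial $p$ of degree $r$ has $\|p'\|_\infty\le r\|p\|_\infty$. Applying it in each coordinate,
\[
\Gamma(x^*+\xi)\ge(1-2\|\xi\|_1)\Gamma(x^*)\ge\tau/2 .
\]

Let $\mathcal D$ be uniform on $\hat a+x^*+K_S$. Coordinate $i$ is uniform under $\mathcal D$ and independent of the others. So~\eqref{eq:aligned} gives
\[
\E_{\mathcal D}|\zeta_i|^2=2\Gamma(x^*+\xi)\ge\tau
\]
for term $j$. By Lemma~\ref{lem:search}, $\tO(1/\tau)$ shots find a point with $|\zeta_i|^2\ge\tau/32$. By Lemma~\ref{lem:step}, a mirror step there with $\tO(1/(\tau\beta^2))$ shots determines $a_i$ modulo $\pi$ to within $\beta$. This extends the estimates to $S\cup\{i\}$, and we return to Step 1.

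\emph{Step 3: output.} After alignment at $S=S_\tau$, let $x^*$ minimize $f^S$. Output a uniform point of $\hat a+x^*+K_S$. The $K_S$-average of $f$ is $f^S$, so the expected cost is
\[
f^S(x^*+\xi)\le E(\tau)+\tfrac12\|\xi\|_1^2\le E(\tau)+\epsilon/32 .
\]
Here we used that the gradient vanishes at $x^*$ and that second partial derivatives are bounded by $1$.

There are $O(d^2)$ searches, mirror steps and parity tests. At logarithmic overhead, their total failure probability is at most $\epsilon/4$, which adds at most $\epsilon/2$ to the expected cost. The total number of shots is $\tO(d/(\tau\beta^2)+d^2)=\tO(d^3/(\epsilon\tau))$.

\emph{Part (ii).} Let $S=S_\tau$, so that $\gamma_i(S)<\tau$ for all $i\notin S$. The $K_S$-average of $f_j$ is $f_j^S$. Apply Parseval's identity in the angles outside $S$, and then average over $b_S$. For all $j$ and $x$, this gives
\[
\operatorname{Var}_{b\in K_S}f_j(x+b)\le\sum_{i\notin S}\E_{b\in K_S}(\partial_if_j(x+b))^2\le d\tau .
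\]
Theorem~\ref{thm:lower} with $K=K_S$ and $W=d\tau$ completes the proof.
\end{proof}

\end{document}
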